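# Frequent Elements with Witnesses: Short Proofs by Guessing Labels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Konrad determined, up to polylogarithmic factors, the streaming space needed to report a vertex with $d/\alpha$ of its neighbours when some vertex has degree at least $d$. We reprove his theorem in full. Its two hard lower bounds follow from one elementary lemma about guessing random labels, applied to many continuations of a single memory state. Neither proof needs an intermediate communication problem or any entropy calculation. For streams with deletions, we also remove a logarithmic factor from the lower bound, allow constant error, and obtain tight bounds for all approximation factors.

## 1. The theorem

A simple bipartite graph $(A,B,E)$, with $|A|=n$ and $|B|=m\le \mathrm{poly}(n)$, arrives as a stream of edge insertions, or of insertions and deletions. Some vertex of $A$ is promised to have final degree at least $d$. An $\alpha$-approximation algorithm makes one pass and outputs a vertex of $A$ together with
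$$k=\lceil d/\alpha\rceil$$
of its neighbours. We assume $1\le\alpha<d$, so that $2\le k\le d$. If $k=1$, any edge is an answer and polylogarithmic space suffices.

We write $\log$ for $\log_2$, and a tilde hides factors polylogarithmic in $n$.

### Previous results

Konrad [K] showed that the space complexity is:

- $\tilde\Theta(n+dn^{1/\alpha})$ for insertion-only streams and integers $1\le \alpha\le\log n$;
- $\tilde\Theta(nd/\alpha^2)$ for insertion-deletion streams and $\alpha\le\sqrt n$.

His precise bounds are as follows. I know of no later improvement or simplification.

| Model | Lower bound | Upper bound |
|---|---|---|
| Insertion-only | $\Omega\big((n+dn^{1/(p-1)})/\alpha^2\big)$ for $\alpha=p/1.01$, integer $p\ge2$, error $0.005$ | $O(n\log n+dn^{1/\alpha}\log^2n)$ for integer $\alpha$ |
| Insertion-deletion | $\Omega\big(nd/(\alpha^2\log n)\big)$ for error $1/(2d)$ | $\tilde O(nd/\alpha^2+\sqrt n\,d/\alpha)$ |

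### What is proved here

For lower bounds, an $s$-bit algorithm is any machine with at most $2^s$ states. Its transitions and output may depend on a free random string $R$. On every stream satisfying the promise, it must be correct with probability at least $2/3$.

For an integer $q\ge2$, put
$$\gamma=\tfrac23\log(q+1)-1\ \ge\ \tfrac1{20}\log q .$$
The reader may take $q=2$. Our instances then have $m=2d$, as do Konrad's two main constructions.

**Theorem 1 (lower bounds).** Let $m\ge qd$. Every $s$-bit $\alpha$-approximation algorithm satisfies the following.

**(a)** In insertion-only streams, for every integer $h\ge1$,
$$s\ \ge\ \frac{\gamma}{h}\Big(k-\Big\lceil\frac d{h+1}\Big\rceil\Big)\lfloor n^{1/h}\rfloor .$$

**(b)** In insertion-deletion streams, $s\ge\gamma\, nk(k-1)/d$.

**(c)** In both models, $s\ge\gamma k$ and $s=\Omega(n/\alpha^2)$.

**Theorem 2 (upper bounds).** There are $\alpha$-approximation algorithms with error at most $1/n$ that use:

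**(a)** $O(n\log n+dn^{1/\alpha}\log^2 n)$ bits in insertion-only streams, for integer $\alpha$;

**(b)** $\tilde O(nd/\alpha^2+d/\alpha)$ bits in insertion-deletion streams, for every $\alpha$.

Section 7 substitutes parameters to recover all of Konrad's bounds.

### What is new

The main contribution is the proof of Theorem 1(a) and (b) in Sections 2–4.

Konrad's insertion-only proof introduces a multiparty problem, Bit-Vector Learning. It analyses this problem with a Fano-type lemma, Baranyai's hypergraph factorisation theorem, and an induction on conditional mutual information.

His proof for deletions introduces a second problem, Augmented-Matrix-Row-Index. It uses another Fano-type lemma, a direct-sum argument, and a reduction with $\Theta(\alpha\log n)$ randomly permuted and complemented copies of the algorithm.

Our hard instances are variants of his, but Lemma 3 replaces all of this analysis. The lemma lets a decoder choose which labels to guess, and it scores the guesses additively. So we never track information through later memory states, and we never reconstruct a whole neighbourhood.

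For the $n/\alpha^2$ term, Konrad cites the multiparty disjointness theorem [CKS]. We give a short direct proof, so no communication lower bound is assumed anywhere. Theorem 2(a) is essentially his algorithm. Theorem 2(b) uses one sampling procedure in place of his two, and improves his bound when $\alpha>\sqrt n$.

## 2. The guessing lemma

A *guess* names a coordinate of a string over $[q]$ and a value for that coordinate. Each guess costs $1$, and each right guess earns $\log(q+1)$. The *score* of a set of guesses is its earnings minus its cost.

**Lemma 3.** Let $x$ be uniform in $[q]^N$ and independent of $Z$. Let $\sigma=\sigma(x,Z)$ take values in a set of size at most $2^s$. A decoder sees $(\sigma,Z)$ and guesses any number of distinct coordinates of $x$, of its own choice. Then its expected score is at most $s$.

*Proof.* Fix $Z$. Let $S_\tau(x)$ be the score of the guesses that the decoder makes when shown the state $\tau$. For fixed $\tau$, these guesses contribute independent factors to $2^{S_\tau}$, each with mean
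$$\frac1q\cdot\frac{q+1}2+\frac{q-1}q\cdot\frac12=1 .$$
By Jensen's inequality,
$$2^{\mathbb E S_\sigma}\le\mathbb E\,2^{S_\sigma}\le\sum_\tau\mathbb E\,2^{S_\tau}\le2^s.\qquad\blacksquare$$

This is a form of Kelly's principle that $s$ bits of side information add at most $s$ to a gambler's expected log-wealth [Ke]. Querying one memory state many times is also a familiar device; see, for example, [KNP+].

### Outputs as guesses

Take $B\supseteq[d]\times[q]$. A *slot* is a pair $(a,j)\in A\times[d]$. Give each slot an independent uniform *label* $x_{a,j}\in[q]$. To insert or delete the slot $(a,j)$ is to insert or delete the edge from $a$ to $(j,x_{a,j})$.

Suppose that some vertex has all $d$ of its slots present at the end of the stream. A correct output gives the labels of $k$ distinct present slots of one vertex. An output that does not even consist of guesses for $k$ such slots is certainly wrong, and we replace it by the first output that does. This replacement needs only the set of present slots, not their labels. So we may assume:

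> $(*)$ The output always consists of guesses for $k$ distinct present slots of one vertex. With probability at least $2/3$, all of them are right.

Hence any $t$ of these guesses, however selected, have expected total score at least $\frac23t\log(q+1)-t=\gamma t$.

For example, insert the $d$ slots of a single vertex and apply Lemma 3 to the final state, with $Z=R$. This gives $s\ge\gamma k$, the first claim of Theorem 1(c).

## 3. Insertion-only streams: proof of Theorem 1(a)

Put $r=\lfloor n^{1/h}\rfloor$, $b=\lceil d/(h+1)\rceil$ and $t=k-b$. We may assume $t>0$.

**The stream.** Identify $r^h$ vertices of $A$ with the strings in $[r]^h$, and pick one such string $v$ uniformly. Let $A_i$ be the set of strings that agree with $v$ in their first $i$ symbols. Split $[d]$ into sets $J_0,\dots,J_h$ of size at most $b$. In phase $i=0,\dots,h$, insert the slots $A_i\times J_i$ in a fixed order. The vertex $v$ reaches degree $d$, so the promise holds.

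**The total score is large.** Call a slot *early* if it lies in $A_{i+1}\times J_i$ for some $i<h$. All present slots of a vertex are early, except the at most $b$ slots from the last phase in which that vertex takes part. So the output contains at least $t$ guesses for early slots. Keep the first $t$ of them, and let $S_i$ be the score of the kept guesses in $A_{i+1}\times J_i$. By $(*)$,
$$\sum_{i=0}^{h-1}\mathbb E S_i\ge\gamma t. \tag{1}$$

**Each phase contributes little.** Fix $i<h$. Let $x$ be the labels of $A\times J_i$. Let $Z$ consist of $R$, all other labels, and all symbols of $v$ except $v_{i+1}$. The state $\sigma$ after phase $i$ does not depend on $v_{i+1}$, so it is a function of $(x,Z)$.

Given $(\sigma,Z)$, the decoder tries each of the $r$ values of $v_{i+1}$. For each value it completes the run from $\sigma$, which needs only labels in $Z$, and makes that run's kept guesses in $A_{i+1}\times J_i$.

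Different values of $v_{i+1}$ give disjoint sets $A_{i+1}$, so no slot is guessed twice. The decoder's score is the sum of $S_i$ over the $r$ values, and has expectation $r\,\mathbb ES_i$. By Lemma 3,
$$r\,\mathbb E S_i\le s. \tag{2}$$

Together, (1) and (2) give $\gamma t\le hs/r$. $\blacksquare$

## 4. Streams with deletions: proof of Theorem 1(b)

Insert all $nd$ slots in a fixed order, and let $\sigma$ be the resulting state. Independently for each vertex $a$, choose a uniformly random set $U_a$ of $k-1$ of its slots, and call these slots *hidden*. Let $x$ list the hidden labels. Let $Z$ consist of $R$, the sets $U_a$, and all other labels. Then $x$ is uniform and independent of $Z$.

For each vertex $a$, the decoder restarts from $\sigma$ and deletes the non-hidden slots of all vertices other than $a$. Now $a$ has degree $d$ and every other vertex of $A$ has degree $k-1$. By $(*)$, the output consists of $k$ guesses for slots of $a$, with expected score at least $\gamma k$. The decoder keeps the guesses that fall in $U_a$.

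The run for $a$ is determined by $R$, the labels, and the sets $U_u$ with $u\ne a$. All of these are independent of $U_a$. Conditioned on them, each guess is kept with probability $(k-1)/d$. So the kept guesses for $a$ have expected score at least $\gamma k(k-1)/d$.

Summing over the $n$ vertices and applying Lemma 3 gives $s\ge\gamma nk(k-1)/d$. $\blacksquare$

## 5. The term $n/\alpha^2$: proof of Theorem 1(c)

This section replaces Konrad's citation of [CKS]. It combines the input distribution of [BJKS], the additivity of Kullback–Leibler divergence used by Gronemeier [G], and the idea from [KPW] of planting an element in only about half of the sets. We use textbook facts about mutual information, and Pinsker's inequality $\mathrm{KL}\ge2\,\mathrm{TV}^2$. Since $s\ge\gamma k$, we may assume $n\ge24$.

Split $2d$ vertices of $B$ into $\ell=\lceil 2d/(k-1)\rceil\le5\alpha$ blocks of size at most $k-1$. The stream has $\ell$ phases. In phase $i$, each *active* vertex of $A$ is joined to all of block $i$, in a fixed order. Let $\Pi$ be the list of states at the ends of the phases.

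**Choosing a vertex.** In the *base experiment*, each vertex $a$ independently draws a uniform phase $D_a\in[\ell]$ and a fair bit $X_a$. It is active in phase $D_a$ if $X_a=1$, and at no other time. The bits are independent, so
$$\sum_a I(X_a;\Pi\mid D,R)\le H(\Pi)\le\ell s .$$
Also, the output names at most one vertex. By Markov's inequality applied twice, some vertex $a$ satisfies
$$I(X_a;\Pi\mid D,R)\le 2\ell s/n,\qquad \Pr[\text{the output names }a]\le2/n. \tag{3}$$

**Planting it.** Let $W=(R,(D_u)_{u\ne a},\Pi)$. For $T\subseteq[\ell]$, modify the base experiment so that $a$ is active in each phase of $T$ independently with probability $1/2$, and in no other phase. Let $P_T$ be the resulting law of $W$.

Given $R$ and $(D_u)_{u\ne a}$, the phases have independent inputs. So the conditional probability of $\Pi$ is a product of $\ell$ transition probabilities, and the $i$th depends on $T$ only through whether $i\in T$. Thus $P_{[\ell]}/P_\emptyset=\prod_i (P_{\{i\}}/P_\emptyset)$ on the support of $P_\emptyset$, and
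$$\mathrm{KL}(P_\emptyset\|P_{[\ell]})=\sum_{i=1}^\ell \mathrm{KL}(P_\emptyset\|P_{\{i\}}).$$

In the base experiment conditioned on $D_a=i$, the law of $W$ is $P_{\{i\}}$. Conditioning further on $X_a=0$ gives $P_\emptyset$. Mutual information is the average divergence of the conditional law from the unconditional one, so
$$I(X_a;W\mid D_a=i)\ge\tfrac12\mathrm{KL}(P_\emptyset\|P_{\{i\}}).$$
Summing over $i$ and using (3),
$$\mathrm{KL}(P_\emptyset\|P_{[\ell]})\le2\ell\, I(X_a;W\mid D_a)=2\ell\, I(X_a;\Pi\mid D,R)\le4\ell^2s/n. \tag{4}$$

**The algorithm notices.** Under $P_\emptyset$, the output names $a$ with probability at most $4/n$, by (3). Under $P_{[\ell]}$, the degree of $a$ is symmetric about $d$, so it is at least $d$ with probability at least $1/2$. Every other vertex of $A$ has degree below $k$. The output therefore names $a$ with probability at least $1/3$.

The two laws are thus at total variation distance at least $1/6$. Pinsker's inequality and (4) give $s\ge n/(72\ell^2)=\Omega(n/\alpha^2)$. $\blacksquare$

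## 6. The algorithms: proof of Theorem 2

### (a) Insertion-only streams

For $0\le i\le\alpha$, let $V_i$ be the set of vertices of $A$ with degree greater than $i(k-1)$. Since $\alpha(k-1)<d$, the final set $V_\alpha$ is nonempty. As $|V_0|\le n$, some $i<\alpha$ has
$$|V_{i+1}|\ge n^{-1/\alpha}|V_i| .$$

Maintain all degrees of vertices in $A$. A *level-$i$ sampler* holds one vertex. When the $j$th vertex enters $V_i$, the sampler discards its contents and switches to that vertex with probability $1/j$. It stores up to $k$ edges of its vertex, starting with the edge that caused the entry.

The sampler's final vertex is uniform in $V_i$. If that vertex lies in $V_{i+1}$, the sampler has collected $k$ edges.

Run $\lceil n^{1/\alpha}\ln n\rceil$ independent samplers at each level $i<\alpha$. They all fail with probability at most $1/n$. Since $\alpha k\le2d$, the space is $O(n\log n+dn^{1/\alpha}\log^2n)$. $\blacksquare$

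### (b) Insertion-deletion streams

Like Konrad, we use the $\ell_0$-sampler of [JST, Theorem 2]. For any constant $c$, it processes insertions and deletions over a universe of size $\mathrm{poly}(n)$ in $O(\log^3n)$ bits. If the final set is nonempty, its output is within total variation distance $n^{-c}$ of a uniform element of that set. We use polynomially many samplers, so treating them as exact adds at most $1/(2n)$ to the error when $c$ is large.

Put $L=nk/d+1+\ln n$. For each rate $\rho=1,\frac12,\dots,2^{-\lfloor\log n\rfloor}$, do the following.

1. Select the vertices of $A$ pairwise independently with probability $\rho$, using an $O(\log n)$-bit hash function.
2. Draw $\lceil16Lk\ln(2k)\rceil$ independent uniform samples from the edges at selected vertices.

Output any vertex that has $k$ distinct sampled edges, together with those edges.

Let $d_1\ge\dots\ge d_n$ be the final degrees in $A$. Among the indices with $d_j\ge k$, choose $j$ to maximise $jd_j$. Then $jd_j\ge d_1\ge d$, and every $d_i$ is either below $k$ or at most $jd_j/i$. Hence
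$$|E|\le nk+jd_j(1+\ln n)\le L\,jd_j .$$

Consider the rate $\rho\in[1/j,2/j)$. The number of selected vertices among the top $j$ has mean $\mu\ge1$ and variance at most $\mu$. It is therefore positive with probability at least $\mu^2/(\mu^2+\mu)\ge1/2$. By Markov's inequality, more than $8Ld_j$ edges are selected with probability at most $1/4$.

So with probability at least $1/4$, at most $8Ld_j$ edges are selected and some selected vertex has degree at least $d_j$. Split the edges of that vertex into $k$ groups of size at least $\lfloor d_j/k\rfloor\ge d_j/(2k)$. Each sample hits a given group with probability at least $1/(16Lk)$. By a union bound, all $k$ groups are hit with probability at least $1/2$.

The procedure thus succeeds with probability at least $1/8$. Running $\lceil8\ln(2n)\rceil$ independent copies reduces the failure probability to $1/(2n)$. Since $k\le 2d/\alpha$, the space is $\tilde O(Lk)=\tilde O(nd/\alpha^2+d/\alpha)$. $\blacksquare$

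## 7. Recovering Konrad's bounds

**Insertion-deletion streams.** Since $k-1\ge k/2$, Theorem 1(b) and (c) give $s=\Omega(nd/\alpha^2+d/\alpha)$. With Theorem 2(b), the space complexity is
$$\tilde\Theta(nd/\alpha^2+d/\alpha)\qquad\text{for all }1\le\alpha<d .$$
For $\alpha\le\sqrt n$, and indeed for $\alpha\le n$, this is $\tilde\Theta(nd/\alpha^2)$.

**Insertion-only streams.** Let $h\ge1$ be an integer with $h+1>\alpha$, let $2\le q\le2^h$, and put $\theta=d/\alpha-d/(h+1)$. Then
$$s=\Omega\Big(\frac n{\alpha^2}+\frac{\theta\, n^{1/h}\log q}{h}\Big). \tag{5}$$

The first term is Theorem 1(c). If $\theta\ge2$, then $k-\lceil d/(h+1)\rceil\ge\theta-1\ge\theta/2$, and Theorem 1(a) gives the second term. If $\theta<2$, the second term is $O(n^{1/h})$. Checking the cases $h=1$, $2\le h\le\log n$ and $h>\log n$ shows that $n^{1/h}=O(1+n/h^2)$. Since $\alpha<2h$, Theorem 1(c) then covers the second term too.

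Now take $q=2$ in (5).

- For $\alpha=p/1.01$, take $h=p-1$. Then $\theta=d/(100p)$, and we obtain Konrad's bound $\Omega\big((n+dn^{1/(p-1)})/\alpha^2\big)$.
- For integer $\alpha$, take $h=\alpha$. We obtain $\Omega(n/\alpha^2+dn^{1/\alpha}/\alpha^3)$. With Theorem 2(a), the space complexity is $\tilde\Theta(n+dn^{1/\alpha})$ for all integers $1\le\alpha\le\log n$.

Konrad's introduction also states the bound $\Omega(dn^{1/\alpha}/\alpha^2)$ for every integer $\alpha$. Substituting $p=\alpha+1$ in his theorem gives this only for $\alpha\le100$. We obtain it for every integer $\alpha$ once $m\ge nd$, which is still polynomial in $n$. For $\alpha\le\log n$, take $h=\alpha$ and $q=2^\alpha$ in (5). For $\alpha>\log n$, we have $n^{1/\alpha}<2$, and $s\ge\gamma k$ suffices.
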